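# Dual towers of groups are wreath products

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Gaetz's conjecture that every $r$-dual tower of finite groups is a tower of wreath products $H\wr S_n$. It was previously known when $r$ is $1$ or prime. Our proof is elementary and applies to every finite tower of height at least $3$; the statement is false in height $2$. It follows that the Miller–Reiner conjecture on Smith forms holds for the Bratteli diagram of every dual tower of groups. In contrast, we show that the Miller–Reiner conjecture is false for general $r$-differential posets, for every even $r\ge4$.

## 1. Introduction

Fix an integer $r\ge1$. A chain of finite groups $1=G_0\le G_1\le\dots\le G_n$ is an *$r$-dual tower of height $n$* if, for $0\le m<n$,

$$\operatorname{Res}^{G_{m+1}}_{G_m}\operatorname{Ind}_{G_m}^{G_{m+1}}-\operatorname{Ind}_{G_{m-1}}^{G_m}\operatorname{Res}^{G_m}_{G_{m-1}}=r\cdot\mathrm{id}\tag{1}$$

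on the class functions of $G_m$. The second term is $0$ when $m=0$. An infinite chain satisfying (1) for all $m$ is an *$r$-dual tower*. It is *$r$-differential* if its branching rules are also multiplicity-free [MR, G]. With $U=\operatorname{Ind}$ and $D=\operatorname{Res}$, equation (1) is the relation $DU-UD=rI$ that defines Stanley's differential posets [St].

Let $H$ be a group of order $r$. We regard $H\wr S_n$ as the group of permutations $(h,i)\mapsto(h_ih,\sigma(i))$ of $H\times\{1,\dots,n\}$. Its *standard* subgroup $H\wr S_m$ is the pointwise stabilizer of $H\times\{m+1,\dots,n\}$. Okada [O] showed that these groups form an $r$-dual tower with Bratteli diagram $(d_1Y)\times\dots\times(d_kY)$. Here $d_1,\dots,d_k$ are the irreducible character degrees of $H$, and $dY$ is Young's lattice with every edge given multiplicity $d$.

### Previous results

Gaetz [G] proved that there are no other $r$-dual towers when $r$ is $1$ or prime, using the Shephard–Todd classification of complex reflection groups. He conjectured the same for all $r$ [G, Conjecture 1.6]. To my knowledge no composite $r$ had been settled, even for differential towers.

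Miller and Reiner [MR, Conjecture 1.1] conjectured that in every differential poset, $xI-UD$ has a Smith normal form over $\mathbb Z[x]$ in every rank. They also conjectured that $U$ always has free cokernel over $\mathbb Z$ [MR, Conjecture 2.4]. They proved both statements for the Fibonacci posets $Z(r)$. The Smith form conjecture was proved for $Y$ by Cai and Stanley [CS], and for a class of posets including $Y^r$ by Shah [Sh], who also reports an unpublished proof for $Y^r$ by Nie. To my knowledge both conjectures were open in general.

### New results

**Theorem A.** *Let $1=G_0\le\dots\le G_n$ be an $r$-dual tower of height $n\ge3$, and put $H=G_1$. There is an isomorphism $G_n\to H\wr S_n$ that maps each $G_m$ onto the standard subgroup $H\wr S_m$.*

*The bound $n\ge3$ is sharp: for every power of two $r\ge4$, there is an $r$-dual tower of height $2$ in which $G_2$ is not of the form $K\wr S_2$.*

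In a graded poset or Bratteli diagram, let $p_n$ be the number of vertices of rank $n$. Put $\Delta p_n=p_n-p_{n-1}$, with $p_{-1}=0$, and write $UD_n$ for the operator $UD$ in rank $n$.

**Corollary B.** *Let $(G_n)_{n\ge0}$ be any $r$-dual tower, and put $H=G_1$.*

1. *Gaetz's conjecture holds. The tower is isomorphic to $(H\wr S_n)_{n\ge 0}$, and its Bratteli diagram is $(d_1Y)\times\dots\times(d_kY)$. If the tower is differential, then $H$ is abelian and the diagram is $Y^r$.*
2. *For every $n$, the matrix $xI-UD_n$ has a Smith form over $\mathbb Z[x]$.*
3. *For $n\ge1$, the critical group of the representation $\operatorname{Ind}_{G_{n-1}}^{G_n}1$ is $\bigoplus_{i\ge2}\mathbb Z/q_i\mathbb Z$, where $q_i=\prod_{1\le j\le n,\ \Delta p_j\ge i}rj$.*

Agarwal and Gaetz [AG, §4] proved part 3 for differential towers that satisfy the Miller–Reiner conjecture. The next theorem shows that this hypothesis does not follow from the poset axioms.

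**Theorem C.** *For every $a\ge2$ there is a $2a$-differential poset $P$ such that*

- *the cokernel of $U:\mathbb ZP_4\to\mathbb ZP_5$ contains an element of order $a$, and*
- *$xI-UD_5$ has no Smith form over $\mathbb Z[x]$.*

*Hence Conjectures 1.1 and 2.4 of [MR] are both false.*

We do not decide whether those two conjectures hold when restricted to $r=2$ or to odd $r$.

### Method

We start from the key idea of Agarwal and Gaetz [AG, §4], which builds on [O]. In a tower of groups, $UD$ is multiplication by the permutation character of $G_n/G_{n-1}$, so its eigenvalues are the values of that character. They use this to compute critical groups. We use it to recover the permutation action itself.

The idea shows that every element moves a multiple of $r$ points. We then count overlaps between elements that move exactly $r$ points, in the style of the classical minimal-degree arguments of Jordan and Bochert. This produces the blocks of the wreath product.

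## 2. The permutation action of a dual tower

Let $1=G_0\le\dots\le G_n=G$ be an $r$-dual tower of height $n\ge1$, and put $H=G_1$. For $m\ge1$, let $\pi_m$ be the permutation character of $G_m$ on $G_m/G_{m-1}$. Put $\pi_0=0$.

**Lemma 1.** *Let $0\le m\le n$.*

*(a) We have $\pi_n|_{G_m}=\pi_m+r(n-m)$, $\pi_m(1)=rm$, and $|G_m|=r^mm!$.*

*(b) Elements of $G_m$ that are conjugate in $G$ are conjugate in $G_m$.*

*Proof.* The projection formula gives $\operatorname{Ind}\operatorname{Res}f=\pi_mf$ for every class function $f$ on $G_m$. So for $m<n$, relation (1) reads

$$\operatorname{Res}\operatorname{Ind}f=(\pi_m+r)f.\tag{2}$$

Taking $f=1$ gives $\pi_{m+1}|_{G_m}=\pi_m+r$. Part (a) follows by iteration.

Suppose $g,h\in G_m$ are conjugate in $G_{m+1}$. Let $f$ be the indicator function of the $G_m$-class of $h$. The formula for an induced class function gives $(\operatorname{Ind}f)(g)>0$. By (2), $f(g)\neq0$, so $g$ and $h$ are conjugate in $G_m$. Descending the tower one step at a time gives (b). ∎

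Let $G$ act on $\Omega=G/G_{n-1}$, a set of $rn$ points. Write $\operatorname{supp}g$ for the set of points moved by $g$. Call $g$ a *reflection* if $|\operatorname{supp}g|=r$.

**Lemma 2.**

*(a) The action is faithful, and $r$ divides $|\operatorname{supp}g|$ for every $g\in G$. The reflections are exactly the conjugates of the elements of $H\setminus\{1\}$.*

*(b) For every $g\in G$, any two fixed points of $g$ lie in one orbit of the centralizer $C_G(g)$.*

*(c) The group $G_m$ contains exactly $m(r-1)$ reflections. Each point of $\Omega$ is moved by exactly $r-1$ reflections.*

*Proof.* (a) By Lemma 1(a),

$$|\operatorname{supp}g|=rm-\pi_m(g)\qquad\text{for }g\in G_m.\tag{3}$$

Given $g\in G$, let $\ell$ be least such that a conjugate $g'$ of $g$ lies in $G_\ell$. Then $\pi_\ell(g')=0$, by minimality if $\ell\geq 1$ and by definition if $\ell=0$. Hence $|\operatorname{supp}g|=r\ell$. All three assertions follow.

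(b) Suppose $g$ fixes $xG_{n-1}$ and $yG_{n-1}$. Then $x^{-1}gx$ and $y^{-1}gy$ lie in $G_{n-1}$. By Lemma 1(b), $y^{-1}gy=c^{-1}x^{-1}gxc$ for some $c\in G_{n-1}$. The element $xcy^{-1}$ centralizes $g$ and sends $yG_{n-1}$ to $xG_{n-1}$.

(c) Let $\tau_m$ be the number of reflections in $G_m$. By (a), $\tau_0=0$ and $\tau_1=r-1$.

Let $m\ge2$. By (3), each reflection in $G_m$ fixes $r(m-1)$ points of $G_m/G_{m-1}$. Each of the $rm$ points of $G_m/G_{m-1}$ is fixed by $\tau_{m-1}$ reflections of $G_m$. Hence $r(m-1)\tau_m=rm\,\tau_{m-1}$, and so $\tau_m=m(r-1)$.

Finally, each point of $\Omega$ is moved by $\tau_n-\tau_{n-1}=r-1$ reflections. ∎

## 3. Proof of Theorem A

Let $n\ge3$. In Steps 1–4 we assume $r\ge2$. Fix $s\in H\setminus\{1\}$ and put $S=\operatorname{supp}s$, so that $|S|=r$.

### Step 1. The group $H$ acts regularly on $S$ and fixes every other point.

Let $\mathcal N$ be the set of reflections whose support meets $S$. We first show that

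$$|\operatorname{supp}t\setminus S|\le|\operatorname{supp}t\cap S|\qquad\text{for all }t\in\mathcal N.\tag{4}$$

The support of $st$ lies in $S\cup\operatorname{supp}t$, which has fewer than $2r$ points. By Lemma 2(a), $|\operatorname{supp}(st)|\le r$. A point moved by exactly one of $s$ and $t$ is moved by $st$, and there are $2|\operatorname{supp}t\setminus S|$ such points. So $|\operatorname{supp}t\setminus S|\le r/2$, which gives (4).

Next, $H\setminus\{1\}\subseteq\mathcal N$. Indeed, if $h\in H\setminus\{1\}$ had support disjoint from $S$, then $sh\in H$ would move $2r$ points, contrary to Lemma 2(a).

Now suppose that $H$ moves some point $\omega\notin S$. The stabilizer of $\omega$ in $H$ is a proper subgroup, so at least $r/2$ elements of $H$ move $\omega$. All of them lie in $\mathcal N$.

The centralizer $C_G(s)$ preserves $S$, so it preserves $\mathcal N$ under conjugation. It is transitive on $\Omega\setminus S$ by Lemma 2(b). Therefore *each* of the $r(n-1)$ points outside $S$ is moved by at least $r/2$ elements of $\mathcal N$. Using (4) and Lemma 2(c), we get

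$$r(n-1)\cdot\frac r2\ \le\ \sum_{t\in\mathcal N}|\operatorname{supp}t\setminus S|\ \le\ \sum_{t\in\mathcal N}|\operatorname{supp}t\cap S|\ =\ r(r-1).$$

Since $n\ge3$, the left side is at least $r^2$, a contradiction.

Thus every nonidentity element of $H$ has support exactly $S$. As $|H|=|S|$, the action on $S$ is regular.

### Step 2. If $gS$ meets $S$, then $gS=S$ and $g$ acts on $S$ as an element of $H$.

Choose $\omega\in S\cap gS$. Each of $H\setminus\{1\}$ and $gHg^{-1}\setminus\{1\}$ consists of $r-1$ reflections that move $\omega$. By Lemma 2(c) the two sets coincide. So $g$ normalizes $H$, and $gS=S$.

For $h\in H$, let $\varphi(h)$ be the number of fixed points of $gh$ in $S$. Since $H$ is regular on $S$,

$$\sum_{h\in H}\varphi(h)=r.$$

All the elements $gh$ agree outside $S$. By Lemma 2(a), the total number of fixed points of each is divisible by $r$. Hence the numbers $\varphi(h)$ are all congruent modulo $r$.

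If some $\varphi(h)$ equals $r$, then $g$ acts on $S$ as $h^{-1}$, as required.

Otherwise the $\varphi(h)$ all lie in $\{0,\dots,r-1\}$. They are then equal, so they all equal $1$. By Lemma 1(b), the element $g^{-1}sg\in H$ has the form $hsh^{-1}$ with $h\in H$. Then $gh$ commutes with $s$, so $s$ fixes the unique fixed point of $gh$ in $S$. This contradicts $S=\operatorname{supp}s$.

### Step 3. The group $G$ is $H\wr S_n$.

By Step 2, the translates of $S$ partition $\Omega$ into $n$ blocks $B_i=g_iS$, where we take $g_1=1$. Fix $\omega_0\in S$. By Step 1, the map

$$H\times\{1,\dots,n\}\to\Omega,\qquad(h,i)\mapsto g_ih\omega_0$$

is a bijection. Use it to identify the two sets.

Let $g\in G$, and define $\sigma\in S_n$ by $gB_i=B_{\sigma(i)}$. By Step 2, $g_{\sigma(i)}^{-1}gg_i$ acts on $S$ as some $h_i\in H$. So $g$ acts by $(h,i)\mapsto(h_ih,\sigma(i))$. The action is faithful, so $G$ embeds in $H\wr S_n$. Both groups have order $r^nn!$, so they are equal.

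### Step 4. The subgroups $G_m$ are standard.

Put $H_i=g_iHg_i^{-1}$. The reflections with support $B_i$ are the $r-1$ elements of $H_i\setminus\{1\}$.

For $1\le m\le n$, let $I_m$ be the set of $i$ such that $B_i$ is a $G_m$-translate of $S$. Then $H_i\le G_m$ for every $i\in I_m$. Conversely, by Lemmas 2(a) and 1(b), each reflection in $G_m$ is $G_m$-conjugate to an element of $H$. It therefore lies in some $H_i$ with $i\in I_m$.

Lemma 2(c) now gives $|I_m|=m$. The sets $I_m$ are nested, so we may number the blocks so that $I_m=\{1,\dots,m\}$ for all $m$.

The set $B_1\cup\dots\cup B_m$ is one $G_m$-orbit. By Lemma 1(a), the total number of $G_m$-orbits on $\Omega$ is

$$\langle\pi_m+r(n-m),1\rangle_{G_m}=1+r(n-m).$$

So $G_m$ fixes each of the remaining $r(n-m)$ points. Thus $G_m$ lies in the standard subgroup $H\wr S_m$, and the two have the same order. This proves the first assertion of Theorem A for $r\ge2$.

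### The case $r=1$

This case is due to Gaetz, but it also follows quickly from §2. The group $G$ has order $n!$ and acts faithfully on $n$ points, so $G=S_n$.

For $m\ge2$, the group $G_m$ has $1+n-m$ orbits, as in Step 4. Their sizes $o_j$ satisfy $\sum_j(o_j-1)=m-1$ and $m!\le\prod_j o_j!$. Since $b!\,c!<(b+c-1)!$ for $b,c\ge2$, only one orbit is nontrivial. So $G_m$ is the full symmetric group on an $m$-subset, and these subsets are nested.

### Sharpness

Let $V$ be an $\mathbb F_2$-vector space with $r\ge4$ elements. Let $G_2$ be the group of permutations

$$(y,c)\mapsto(y+v,\ c+\lambda(y)+e)\qquad(v\in V,\ \lambda\in V^*,\ e\in\mathbb F_2)$$

of $V\times\mathbb F_2$. This is a transitive extraspecial group of order $2r^2$. Let $G_1\cong V^*$ be the stabilizer of $(0,0)$. Since $|G_1|=r$, relation (1) holds for $m=0$.

Each nonidentity element of $G_1$ fixes exactly $r$ of the $2r$ points. Hence $\pi_2|_{G_1}=\pi_1+r$. The coordinate $\lambda$ is a homomorphism from $G_2$ to an abelian group, and it is injective on $G_1$. So distinct elements of $G_1$ are not conjugate in $G_2$. For every function $f$ on $G_1$ it follows that

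$$\operatorname{Res}\operatorname{Ind}f=(\pi_2|_{G_1})f=(\pi_1+r)f.$$

This is (1) for $m=1$.

The pair $(v,\lambda)$ defines a homomorphism from $G_2$ onto an abelian group, with kernel of order $2$. So $|[G_2,G_2]|\le2$. A group $K\wr S_2$ of order $2r^2$ has $|K|=r$, and it contains the $r\ge4$ commutators $(c,c^{-1})$ with $c\in K$. Hence $G_2\not\cong K\wr S_2$. ∎

## 4. Proof of Corollary B

We first record a standard consequence of $DU-UD=rI$, which we use again in §5. The matrix $UD_n$ is symmetric. It has the same nonzero eigenvalues as $DU=UD_{n-1}+rI$ in rank $n-1$. By induction, its eigenvalues are $r(n-j)$ with multiplicity $\Delta p_j$, for $0\le j\le n$ [St, Theorem 4.1]. In particular $\Delta p_j\ge0$.

Suppose that $xI-UD_n$ has a Smith form over $\mathbb Z[x]$. The entries are monic up to sign, because their product is. They are also the invariant factors over $\mathbb Q[x]$. Since $UD_n$ is diagonalizable, the entries must be

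$$\pm\prod_{0\le j\le n,\ \Delta p_j\ge i}\bigl(x-r(n-j)\bigr),\qquad i=1,\dots,p_n.\tag{5}$$

**Part 1.** By Theorem A, for each $n\ge3$ the isomorphisms from $(G_m)_{m\le n}$ to $(H\wr S_m)_{m\le n}$ form a finite nonempty set. König's lemma gives a sequence of them that is compatible under restriction. The Bratteli diagram is then the one found by Okada. In a differential tower, restriction from $G_1$ to $G_0$ is multiplicity-free. So every $d_i$ equals $1$, and $H$ is abelian.

**Part 2.** If $H$ is abelian, the diagram is $Y^r$, and the assertion is Shah's theorem for $Y^r$. For nonabelian $H$ we use Shah's lifting theorem [Sh, §3 and §4.2]:

> Let $U:M\to N$ and $D:N\to M$ be maps of free abelian groups of finite rank, with $D$ surjective, $\operatorname{coker}U$ free, and $DU$ injective. Suppose $xI-DU$ has a Smith form over $\mathbb Z[x]$ with nonconstant entries $a_1\mid\dots\mid a_m$. If $a_1(0)\ne\pm1$ and $m<\operatorname{rank}\ker D$, then $xI-UD$ has a Smith form over $\mathbb Z[x]$.

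We induct on $n$, the case $n=0$ being trivial. Let $M$ and $N$ be the groups of virtual characters of $G_{n-1}$ and $G_n$.

By part 1, $U$ is multiplication by $\sum_i d_is_1^{(i)}$ in $\Lambda^{\otimes k}$. Here $\Lambda$ is the ring of symmetric functions with its Schur basis, and $s_1^{(i)}$ is $s_1$ in the $i$th factor. The ring $\Lambda^{\otimes k}$ is a polynomial ring over $\mathbb Z$, and some $d_i$ equals $1$. So $U$ is injective modulo every prime. Hence $\operatorname{coker}U$ is free and $D=U^{\mathsf T}$ is surjective.

The eigenvalues of $DU=UD_{n-1}+rI$ are positive multiples of $r>1$, so $DU$ is injective. By induction $xI-DU$ has a Smith form. By (5), it has $m=\max_{j<n}\Delta p_j$ nonconstant entries, and $a_1(0)\neq\pm1$.

Since $H$ is nonabelian, $k\ge3$. The series

$$\sum_{j\ge0}(\Delta p_j-\Delta p_{j-1})z^j=(1-z)^2\prod_{i\ge1}(1-z^i)^{-k}$$

(with $\Delta p_{-1}=0$) therefore has strictly positive coefficients. So $m<\Delta p_n=\operatorname{rank}\ker D$, and the lifting theorem applies.

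**Part 3.** The critical group is the torsion subgroup of the cokernel of multiplication by $\pi_n(1)-\pi_n$ on virtual characters [AG, §2]. This operator is $rnI-UD_n$. Put $x=rn$ in (5). Since $\Delta p_0=1$, the entry for $i=1$ becomes $0$, and the others become $\pm q_i$. ∎

## 5. Proof of Theorem C

A *partial $r$-differential poset of rank $n$* is a finite graded poset of rank $n$, with a least element, in which $DU-UD=rI$ holds in all ranks below $n$. Write $d(w)$ for the number of elements covered by $w$, and $C_w$ for the set of elements covering $w$.

A *linear space* on a set $C$ is a family of subsets of size at least $2$, called *lines*, such that any two points lie on exactly one line. It is *trivial* if $C$ is its only line.

**Lemma 3.** *Let $r\ge2$, and let $P$ be a partial $r$-differential poset of rank $n\ge1$. For each $w\in P_{n-1}$ choose a linear space on $C_w$, and let $\rho_w(y)$ be the number of its lines through $y$. Define the* load *of $y\in P_n$ by*

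$$b(y)=\sum_{w\lessdot y}(\rho_w(y)-1).$$

*Suppose every load is at most $r$. Form $P_{n+1}$ from*

- *one element for each line of each space, covering exactly the points of that line, and*
- *$r-b(y)$ elements covering only $y$, for each $y\in P_n$. We call these the* leaves *over $y$.*

*The result is a partial $r$-differential poset of rank $n+1$.*

*Proof.* Two distinct elements of $P_n$ receive exactly one common upper cover for each common lower cover. An element $y$ receives $\sum_{w\lessdot y}\rho_w(y)+r-b(y)=d(y)+r$ upper covers. These two facts say that $DU-UD=rI$ in rank $n$. ∎

With every space trivial, this is Wagner's construction [St, §6]. Iterating it extends any partial $r$-differential poset to an infinite $r$-differential poset. Linear spaces were used to describe rank $2$ by Stanley and Zanello [SZ]. Other incidence-preserving replacements were used by Dai et al. [D+] to study rank sizes.

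Now let $r=2a$ with $a\ge2$. Start with ranks $0$ through $3$ of $Y^r$.

### Rank 4

Let $u=((1),(1),\varnothing,\dots,\varnothing)\in P_2$ and $W=C_u$. Then $|W|=r+2$, and $d(w)\in\{2,3\}$ for every $w\in W$.

Apply Lemma 3, taking all $2$-subsets of $W$ as the lines on $C_u$, and trivial spaces elsewhere. Elements of $W$ have load $r$, and all other elements have load $0$.

Call the elements of $P_4$ that come from the $2$-subsets of $W$ *edges*. Each $w\in W$ is covered by $r+1$ edges and by $d(w)-1$ further elements, which we call $z_c(w)$ for $1\le c<d(w)$. These come from the lines $C_{u'}$ with $u'\lessdot w$ and $u'\ne u$. Each $z_c(w)$ covers no other element of $W$, because $u$ and $u'$ have only one common upper cover in the lattice $Y^r$.

The complete graph on $W$ has $2a+2$ vertices, so its edges split into $2a+1$ perfect matchings. Declare $a$ of these matchings *positive*, $a$ of them *negative*, and the last one *neutral*. Put

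$$f=\sum(\text{positive edges})-\sum(\text{negative edges})\in\mathbb ZP_4.$$

### Rank 5

Fix $w\in W$. Write $\alpha_i$ and $\beta_i$, for $i\in\mathbb Z/a\mathbb Z$, for the positive and negative edges at $w$. Write $z_0$ for the neutral edge at $w$, and $z_c=z_c(w)$ for $1\le c<d(w)$. These are all the elements of $C_w$. Take the following lines on $C_w$.

1. The two lines $A_w=\{z_0\}\cup\{\alpha_i:i\in\mathbb Z/a\mathbb Z\}$ and $B_w=\{z_0\}\cup\{\beta_i:i\in\mathbb Z/a\mathbb Z\}$.
2. For each pair $(i,j)$, the line $\{\alpha_i,\beta_j,z_c\}$ if $i+j\equiv c\pmod a$ for some $1\le c<d(w)$, and the line $\{\alpha_i,\beta_j\}$ otherwise.
3. The line $\{z_0,\dots,z_{d(w)-1}\}$.

In item 2 the index $c$ is unique, since $d(w)-1\le2\le a$.

These lines form a linear space. Item 1 covers the pairs $\alpha\alpha$, $\beta\beta$, $z_0\alpha$ and $z_0\beta$. Item 2 covers the pairs $\alpha\beta$, and the pairs $z_c\alpha$ and $z_c\beta$ with $c\ge1$. Item 3 covers the pairs of $z$'s. Each pair is covered exactly once.

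Use the trivial space on $C_w$ for every $w\in P_3\setminus W$. The loads are as follows.

| Element of $P_4$ | Lower covers in $W$ | $\rho_w$ at each | Load |
|---|---|---|---|
| positive or negative edge | $2$ | $a+1$ | $2a=r$ |
| neutral edge | $2$ | $3$ | $4$ |
| $z_c(w)$ with $c\ge1$ | $1$ | $a+1$ | $a$ |
| any other element | $0$ | – | $0$ |

All loads are at most $r$, so Lemma 3 defines $P_5$. Extend by Wagner's construction to an $r$-differential poset $P$.

### Torsion in the cokernel

Positive and negative edges have load $r$, so there are no leaves over them. Their lower covers all lie in $W$, so they lie only on the lines listed above. The coefficients of $f$ sum to $0$ on every line of type 2 or 3. Therefore

$$Uf=a\,g,\qquad\text{where }g=\sum_{w\in W}(A_w-B_w)\in\mathbb ZP_5.\tag{6}$$

The map $U$ is injective over $\mathbb Q$, because $DU=UD+rI$ is positive definite. So $jg\in U(\mathbb ZP_4)$ if and only if $jf/a$ is integral, that is, if and only if $a\mid j$. Thus $g$ has order exactly $a$ in $\operatorname{coker}U$.

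### There is no Smith form

We first check that $p_5\ge2p_4$. Each element of $P_4$ that is not an edge has load at most $a$, so it has at least $a\ge2$ leaves over it. The number of lines of types 1 and 2 is

$$(r+2)(a^2+2)\ge(r+2)(2a+1)=2\binom{r+2}{2},$$

and the right side is twice the number of edges. Hence $p_5\ge2p_4$. It follows that $\Delta p_5\ge p_4\ge p_j\ge\Delta p_j$ for all $j\le4$.

Suppose $xI-UD_5$ had a Smith form over $\mathbb Z[x]$. By (5), exactly $p_5-\Delta p_5=p_4$ of its entries would be $\pm1$. Setting $x=0$, we would find that $UD_5$ has rank at least $p_4$ modulo every prime.

Let $\ell$ be a prime dividing $a$. By (6), $f$ is a nonzero vector in the kernel of $U:\mathbb F_\ell P_4\to\mathbb F_\ell P_5$. So $UD_5$ has rank at most $p_4-1$ modulo $\ell$. This contradiction proves Theorem C. ∎
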